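\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{physics}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\begin{document}

\title{Solvable Optimal Control of the Fock-state-lattice SSH Model: the Gaussian Non-Hermitian Bound Effect and Its Exact Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Loss on one sublattice drives the semi-infinite Fock-state-lattice (FSL) Su-Schrieffer-Heeger (SSH) chain into its topological zero mode. With constant loss, this non-Hermitian bound effect (NHBE) converges exponentially and is fastest near an exceptional point (EP). The ultimate speed of the process, however, has remained unknown. Here, we determine it exactly. For an infinite-temperature input, we prove that no control of the spin, including ancillas, feedback and postselection, reaches a fidelity above $1-e^{-J_2^2T^2/4}$ in time $T$, where $J_2$ is the intercell coupling. A single closed-form loss schedule attains this limit at every $T$. The convergence is thus Gaussian in time, and the stabilization time stays bounded at high temperature, where every constant loss fails. For the worst-case input, the smallest error has the exact order $(J_2T)^{-2}e^{-J_2^2T^2/4}$, which is attained with finite loss rates. Such convergence is impossible in the isotropic SSH chain. We also bound the effect of bond disorder, extend the exact optimum to any lattice dimension, and describe a trapped-ion implementation.
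\end{abstract}

\maketitle

\textit{Introduction.}$-$Engineered loss can select one eigenmode of a quantum system and remove all the others \cite{Ashida}. Its speed is limited by a competition: weak loss removes population slowly, while strong loss freezes the coherent transfer to the lossy states. The best constant rate often lies at an exceptional point (EP), the counterpart of critical damping. This principle has been applied to state steering \cite{Kumar} and to relaxation \cite{Zhou}, and was recently tested in the sympathetic cooling of trapped ions \cite{WangQiBrown}.

Fock-state lattices (FSLs) \cite{Saugmann} pose the same problem with infinitely many modes. Mi \textit{et al.}\ \cite{Mi} solved a semi-infinite Su-Schrieffer-Heeger (SSH) chain on an FSL and found a non-Hermitian bound effect (NHBE): states stabilize exponentially to the zero mode, with the shortest time near the first EP. Later studies treated nonreciprocity \cite{Deng}, bound states in the continuum \cite{CaiBIC} and pumping \cite{CaiPump}, and a related edge state has been observed \cite{Lim}. The EP need not be optimal once the loss depends on time. Ghisi, Gobbino and Haraux showed that pulsed damping of second-order evolution equations can outperform constant damping and give faster-than-exponential decay \cite{GGH}. Sequences of spin measurements are likewise used to cool a resonator \cite{Li,Yan}. To our knowledge, neither the best accuracy of the NHBE at a given time nor a protocol reaching it is known.

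In this work, we obtain both in closed form. A light cone in phase space gives a speed limit for all spin controls, and a loss schedule solved by Laguerre polynomials saturates it at every instant. We then determine the worst-case error up to a constant factor. The stabilization time for an error $\epsilon$ falls from order $\ln(1/\epsilon)$ to order $\sqrt{\ln(1/\epsilon)}$, an improvement made possible by the $\sqrt n$ coupling. Finally, we treat disorder and higher dimensions, and discuss the trapped-ion realization.

\textit{Basic model.}$-$The chain of Ref.~\cite{Mi} has unit cells $\{\ket{n,\uparrow},\ket{n,\downarrow}\}$, $n\ge0$, and Hamiltonian ($\hbar=1$, $J_2>0$)
\begin{equation}
\hat H=J_1\hat\sigma_x+J_2(\hat a^\dagger\hat\sigma_-+\hat a\hat\sigma_+).
\label{eq:H}
\end{equation}
A displacement $\hat D(\alpha)$ with $\alpha=-J_1/J_2$ maps it to the Jaynes-Cummings (JC) model. We write $\ket{\tilde n}=\hat D(\alpha)\ket n$. The zero mode is $\ket{\alpha,\downarrow}$, and each other state $\ket{\tilde n,\downarrow}$ couples to one spin-up partner with strength $J_2\sqrt n$. We now let the loss vary in time,
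\begin{equation}
\hat H_{\rm NH}(t)=\hat H-2i\gamma(t)\ket\uparrow\bra\uparrow,\qquad\gamma(t)\ge0 .
\label{eq:HNH}
\end{equation}
After renormalization, this is the same dynamics as balanced gain and loss $-i\gamma(t)\hat\sigma_z$. If the spin is prepared in $\ket\downarrow$ and found in $\ket\downarrow$ at time $T$, the boson undergoes the filter $\hat K=\sum_n y_n(T)\ket{\tilde n}\bra{\tilde n}$, where
\begin{equation}
\ddot y_n+2\gamma(t)\dot y_n+J_2^2n\,y_n=0,
\label{eq:ode}
\end{equation}
with $y_n(0)=1$ and $\dot y_n(0)=0$. Since $y_0=1$, the zero mode passes without attenuation. One function $\gamma(t)$ has to damp all the other modes at once.

We use two measures of performance. The first is the conditional fidelity with $\ket\alpha$ when all lattice sites are equally weighted initially,
\begin{equation}
F_\infty=\frac{\bra\alpha\hat K\hat K^\dagger\ket\alpha}{\Tr\hat K\hat K^\dagger}.
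\label{eq:F}
\end{equation}
For a fixed protocol, it is the limit of the fidelity of a thermal input as its mean occupation $\bar n\to\infty$. It is zero if the trace diverges. The second is the worst-case error
\begin{equation}
\epsilon=\big\|\hat K-\ket\alpha\bra\alpha\big\|^2 ,
\label{eq:eps}
\end{equation}
where $\|\cdot\|$ is the operator norm. For a loss schedule, $\epsilon=\sup_{n\ge1}y_n^2$. Every constant $\gamma$, including the EP value $\gamma=J_2$, gives (see Appendix~\ref{AppC})
\begin{equation}
F_\infty=0,\qquad \epsilon\ge e^{-2J_2T}.
\label{eq:const}
\end{equation}

\textit{The exact speed limit.}$-$We compare loss schedules with a much larger class of protocols. The spin may be joined by any ancillas. This register may undergo arbitrary Hermitian or non-Hermitian evolution, instantaneous gates and measurements. The only restriction is that the boson interacts through the $J_2$ term of Eq.~(\ref{eq:H}) alone. Each measurement record then defines an operator $\hat K$ on the boson. With
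\begin{equation}
s=J_2^2T^2/4 ,
\end{equation}
our main result is
\begin{equation}
\boxed{\ \max_{\text{protocols}}F_\infty=1-e^{-s}\quad\text{for every }T>0.\ }
\label{eq:main}
\end{equation}
The maximum is independent of $J_1$, so it is the same for the edge state and for the domain-wall state.

The upper bound has a geometric origin (see Appendix~\ref{AppA}). The JC coupling is a Dirac operator \cite{Bermudez}, and it moves the boson through phase space at a speed of at most $J_2/2$. Whatever is done to the register, $\hat K$ is therefore a superposition of displacements $\hat D(\beta)$ with $|\beta|^2\le s$. The projector on a coherent state needs displacements of all sizes, with weight $e^{-|\beta|^2}$. The fraction of this weight inside the light cone is $1-e^{-s}$, and the Cauchy-Schwarz inequality turns it into a bound on $F_\infty$.

\textit{The Gaussian non-Hermitian bound effect.}$-$No ancilla, feedback or coherent pulse is needed to reach the limit. It is attained by Eq.~(\ref{eq:HNH}) with
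\begin{equation}
\gamma_*(t)=\frac{J_2^2t}{4}\coth\frac{J_2^2t^2}{8}-\frac1{2t}.
\label{eq:ramp}
\end{equation}
This rate is positive. It starts as $3/(2t)$, which removes any initial spin-up component. At late times it rises as $J_2^2t/4$, crossing the EPs $\gamma=J_2\sqrt n$ one after another. For $n\ge1$, Eq.~(\ref{eq:ode}) has the exact solution (see Appendix~\ref{AppB})
\begin{equation}
y_n(T)=\frac{L_{n-1}(s)-L_n(s)}{e^s-1},
\label{eq:sol}
\end{equation}
where $L_n$ are Laguerre polynomials. These amplitudes obey the sum rule
\begin{equation}
\sum_{n=1}^\infty y_n(T)^2=\frac1{e^s-1},
\label{eq:sum}
\end{equation}
which gives equality in Eq.~(\ref{eq:main}). The schedule does not depend on $T$, so the run is optimal whenever it is stopped. It is the only continuous loss schedule with this property.

Building an optimal filter from an orthogonal family is an idea from conjugate-gradient and average-case-optimal momentum methods \cite{Pedregosa}. The initial friction $2\gamma_*\simeq3/t$ is also that of the continuous Nesterov method \cite{Su}. What is special here is that the resulting rate is explicit and positive, and that it is optimal among all quantum controls of the spin.

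The sum rule also controls every individual input. Let $\hat\rho$ be any spin-boson state with zero-mode population $p_0>0$. The run succeeds with probability at least $p_0$, and its conditional fidelity $F$ satisfies
\begin{equation}
\frac{1-F}{F}\le\frac{\|\hat\rho\|}{p_0}\,\frac1{e^s-1}.
\label{eq:state}
\end{equation}
If the final spin measurement is omitted, as in Ref.~\cite{Mi}, Eq.~(\ref{eq:state}) holds with an extra factor $5/2$. The NHBE is thus Gaussian in time for every state that overlaps the zero mode. For a thermal boson with spin down, $\|\hat\rho\|/p_0=e^{\alpha^2/(\bar n+1)}\le e^{\alpha^2}$, so one duration works at all temperatures. By Eq.~(\ref{eq:const}), no constant loss has this property.

\textit{The minimal stabilization time.}$-$For the worst-case error, the light cone implies that every protocol obeys
\begin{equation}
\epsilon\ge\tfrac14\,\mathrm{erfc}^2\sqrt{s/2}\ \sim\ \frac{e^{-s}}{2\pi s}\qquad(s\to\infty).
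\label{eq:lower}
\end{equation}
Equation~(\ref{eq:sum}) already matches the exponent. A second solvable schedule improves the prefactor and avoids the singular start. It is $\gamma_{\rm b}=\dot u/u$, where
\begin{equation}
u=e^{-s/2}+\sqrt{\pi s}\,e^{s/2}\,\mathrm{erf}\sqrt s
\label{eq:u}
\end{equation}
and $s$ is evaluated at the running time $t$. This rate starts from zero and satisfies $0\le\gamma_{\rm b}\le J_2\sqrt{3+s}/2$. Its amplitudes are Hermite functions, and (see Appendix~\ref{AppC})
\begin{equation}
\epsilon\le\frac{\sqrt2}{\pi\sqrt s}\,e^{-s}\qquad(s\ge2).
\label{eq:smooth}
\end{equation}
Switching this loss off shortly before the final measurement gives $\epsilon\le Ce^{-s}/s$ at large $s$, with an absolute constant $C$. This matches Eq.~(\ref{eq:lower}). The minimal stabilization time over all protocols is therefore, as $\epsilon\to0$,
\begin{equation}
\tau_{\min}=\frac2{J_2}\sqrt{\ln\frac1\epsilon-\ln\ln\frac1\epsilon+O(1)} .
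\label{eq:tau}
\end{equation}
In contrast, constant loss requires $\tau\ge\ln(1/\epsilon)/(2J_2)$.

Table~\ref{tab} evaluates these bounds. An input with overlap $p_0$ is guaranteed an infidelity below $\epsilon/p_0$, so small values of $\epsilon$ are relevant when the input lies far from the domain wall. At $\epsilon=10^{-12}$, the schedule $\gamma_{\rm b}$ is within $6\%$ of the limit for all protocols, while the EP needs over $65\%$ more time than $\gamma_{\rm b}$.

\begin{table}[b]
\caption{\label{tab}Bounds on the time $J_2T$ needed for a worst-case error $\epsilon$, evaluated from the closed formulas. The first row uses $y_1=(1+J_2T)e^{-J_2T}$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Protocol & $\epsilon=10^{-6}$ & $\epsilon=10^{-12}$\\ \hline
Constant loss at the EP & $\ge9.23$ & $\ge16.68$\\
Any constant loss, Eq.~(\ref{eq:const}) & $\ge6.90$ & $\ge13.81$\\
$\gamma_*$, Eq.~(\ref{eq:sum}) & $\le7.44$ & $\le10.52$\\
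$\gamma_{\rm b}$, Eq.~(\ref{eq:smooth}) & $\le6.87$ & $\le10.05$\\
Any protocol, Eq.~(\ref{eq:lower}) & $\ge6.18$ & $\ge9.50$
\end{tabular}
\end{ruledtabular}
\end{table}

The Gaussian law relies on the growing coupling. In the isotropic semi-infinite SSH chain with $0<J_1<J_2$, the error decreases at most exponentially, whatever the loss schedule (see Appendix~\ref{AppC}).

\textit{Disorder and higher dimensions.}$-$Suppose that every bond is multiplied by an unknown factor in $[1-\delta,1+\delta]$. This includes a miscalibration of $J_2$. Put $\kappa=\delta(1+2|\alpha|)$ and assume $\eta=2\kappa+\kappa^2<1$. The chain keeps a single zero mode. With $\epsilon$ measured against that mode, the unchanged schedule $\gamma_*$ gives (see Appendix~\ref{AppD})
\begin{equation}
\sqrt\epsilon\le\frac{e^{-s/2}+\eta\,\Gamma(1-\eta)\,(2/s)^{1-\eta}}{1-e^{-s}} .
\label{eq:disorder}
\end{equation}
The Gaussian bound thus holds down to an amplitude of order $\eta/s^{1-\eta}$, after which the guaranteed decay is algebraic.

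The exact optimum also extends to $d$ bosons and $d$ spins. With $\hat b_j=\hat a_j-\alpha$ and $\hat c_j=\hat\sigma_z^{(1)}\cdots\hat\sigma_z^{(j-1)}\hat\sigma_-^{(j)}$, let
\begin{equation}
\hat H_d=J_2\sum_{j=1}^d(\hat b_j^\dagger\hat c_j+\hat b_j\hat c_j^\dagger).
\label{eq:Hd}
\end{equation}
This is the FSL version of the $\pi$-flux lattices of Benalcazar, Bernevig and Hughes \cite{BBH}. Its zero mode has all spins down and all bosons in $\ket\alpha$. Over all controls of the spins,
\begin{equation}
\max F_\infty=m_d(s)\equiv1-e^{-s}\sum_{k=0}^{d-1}\frac{s^k}{k!}.
\label{eq:maind}
\end{equation}
The maximum is again attained at every $T$ by one positive loss rate, Eq.~(\ref{eq:rampd}), applied to the sites with an odd number of up spins.

\textit{Experimental proposal in the trapped-ion setup.}$-$The $^{40}$Ca$^+$ scheme of Ref.~\cite{Mi} needs only one change. The 729~nm carrier and red-sideband beams remain constant. The 854~nm beam produces a loss proportional to its intensity when it is weak, and this intensity is shaped to follow $\gamma_{\rm b}(t)$. One pumps the spin to $\ket\downarrow$, applies the ramp, and keeps the runs with no decay and a final outcome $\ket\downarrow$. For $J_2=2\pi\times40$~kHz, the duration $J_2T=6.87$ is about $27~\mu$s, and the loss never exceeds $2J_2$. A direct test starts from the displaced one-phonon state, whose acceptance probability is $y_1^2=e^{-s}/u^2$. The Lamb-Dicke condition limits the usable number of sites, and heating and dephasing are not included here. The smallest errors in Table~\ref{tab} are therefore benchmarks of the ideal model.

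\textit{Conclusion.}$-$We have found the exact speed limit of the NHBE and a loss schedule that reaches it at all times. The optimal convergence is Gaussian, and its time scale is set by a phase-space light cone. Ancillas and feedback cannot improve the infinite-temperature fidelity, and they can improve the worst-case error by at most a constant factor. As in the original NHBE, these results are conditional on postselection. The exact optimum for an input of known finite temperature, and the sharp constant in the worst-case error, remain open.

\clearpage
\onecolumngrid
\appendix

\section{The Phase-space Light Cone and the Speed Limit}
\label{AppA}

We work in dimension $d$. The chain is the case $d=1$, $\hat c_1=\hat\sigma_-$. Let $\hat V=J_2\sum_j(\hat a_j^\dagger\hat c_j+\hat a_j\hat c_j^\dagger)$. A protocol is an evolution $\hat U$ on $[0,T]$ generated by $\hat V+\hat C(t)$ and interrupted by finitely many bounded operators $\hat B_l$. Both $\hat C(t)$ and $\hat B_l$ act only on the register of spins and ancillas, and $\int_0^T\|\hat C\|dt<\infty$. They need not be Hermitian or unitary. The intracell coupling is part of $\hat C$. The filter is $\hat K=\bra{\rm out}\hat U\ket{\rm in}$ for two register vectors. We also admit weak limits of uniformly bounded sequences of such filters, which covers the singular start of $\gamma_*$. An adaptive strategy gives one filter for each record.

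For $\zeta\in\mathbb C^d$, write $\zeta_j=\xi_{2j-1}+i\xi_{2j}$. Then
\begin{equation}
\hat D^\dagger(\zeta)\hat V\hat D(\zeta)=\hat V+\hat W(\xi),\qquad
\hat W(\xi)=J_2\sum_{\mu=1}^{2d}\xi_\mu\hat\Lambda_\mu ,
\end{equation}
where $\hat\Lambda_{2j-1}=\hat c_j+\hat c_j^\dagger$ and $\hat\Lambda_{2j}=i(\hat c_j^\dagger-\hat c_j)$. These Hermitian operators anticommute and square to one, so $\|\hat W(\xi)\|=J_2|\xi|$ for real $\xi$.

Displacements commute with $\hat C$ and $\hat B_l$. Hence $\hat K(\xi)=\hat D^\dagger(\zeta)\hat K\hat D(\zeta)$ is obtained by adding $\hat W(\xi)$ to the generator. The Dyson series in the bounded term $\hat C+\hat W(\xi)$ extends $\hat K(\xi)$ to an entire function of $\xi\in\mathbb C^{2d}$. Expanding instead around the self-adjoint operator $\hat V+\hat W(\mathrm{Re}\,\xi)$ gives
\begin{equation}
\|\hat K(\xi)\|\le Me^{J_2T|\mathrm{Im}\,\xi|},\qquad M=e^{\int_0^T\|\hat C\|dt}\prod_l\|\hat B_l\| .
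\label{eq:type}
\end{equation}

The Paley-Wiener-Schwartz theorem (Ref.~\cite{Hormander}, Theorem 7.3.1) states that an entire function bounded by $Me^{r|\mathrm{Im}\,\xi|}$ has its Fourier transform supported in the closed ball of radius $r$. Thus $Q(\xi)=\bra\zeta\hat K\ket\zeta=\bra0\hat K(\xi)\ket0$ contains only wave vectors of length at most $J_2T$. This property survives bounded weak limits. In such a limit $Q$ converges pointwise and boundedly, and hence as a tempered distribution.

If $\Tr\hat K\hat K^\dagger=\infty$, then $F_\infty=0$. Otherwise $\hat K$ has the Weyl expansion \cite{Cahill}
\begin{equation}
\hat K=\int k(\beta)\hat D(\beta)\,d\mu,\qquad
\Tr\hat K\hat K^\dagger=\int|k|^2d\mu,\qquad d\mu=\frac{d^{2d}\beta}{\pi^d}.
\end{equation}
It gives $Q=\int k(\beta)e^{-|\beta|^2/2}e^{2i\,\mathrm{Im}(\beta\cdot\zeta^*)}d\mu$, in which $\beta$ contributes a wave vector of length $2|\beta|$. Therefore $k(\beta)=0$ for almost every $\beta$ with $|\beta|^2>s$.

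Conjugating $\hat K$ by a displacement changes $k$ only by a phase, so we may take the target to be the vacuum. For a unit vector $\ket\phi$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\bra0\hat K\ket\phi|^2\le\Tr(\hat K\hat K^\dagger)\,\bra\phi\hat G\ket\phi,\qquad
\hat G=\int_{|\beta|^2\le s}\ket\beta\bra\beta d\mu .
\label{eq:CS}
\end{equation}
Here $\hat G$ is the localization operator of Daubechies \cite{Daubechies}. Integrating over the phases of the $\beta_j$ shows that it is diagonal in the Fock basis. On a state with $n$ bosons in total, its eigenvalue is
\begin{equation}
\int_0^s\frac{v^{n+d-1}e^{-v}}{(n+d-1)!}\,dv=m_{n+d}(s),
\end{equation}
which strictly decreases with $n$. Choosing $\ket\phi\propto\hat K^\dagger\ket0$, we obtain
\begin{equation}
\bra0\hat K\hat K^\dagger\ket0\le m_d(s)\Tr\hat K\hat K^\dagger .
\end{equation}
This is the upper bound in Eqs.~(\ref{eq:main}) and (\ref{eq:maind}). It can be summed over records, so it also holds for any set of accepted outcomes. Equality for $\hat K\ne0$ requires $\ket\phi\propto\ket0$ and $k\propto e^{-|\beta|^2/2}$ on the ball. The optimal filter is thus unique up to a scalar.

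To prove Eq.~(\ref{eq:lower}), set $d=1$, again center the target at the vacuum, and let $\hat X=(\hat a+\hat a^\dagger)/2$. We use the exponential-weight argument of Combes and Thomas \cite{CT}. Let the unit vectors $\phi$ and $\psi$ have compact supports in $X\ge x_0$ and $X\le-x_0$, respectively. For real $\xi_2$,
\begin{equation}
\bra\phi\hat K\ket\psi=\bra\phi e^{2i\xi_2\hat X}\hat K(0,\xi_2)e^{-2i\xi_2\hat X}\ket\psi .
\end{equation}
Both sides are entire, so we may put $\xi_2=iq$ with $q>0$. Equation~(\ref{eq:type}) gives $|\bra\phi\hat K\ket\psi|\le Me^{q(J_2T-4x_0)}$. Letting $q\to\infty$, the matrix element vanishes if $x_0>\sqrt s/2$. This conclusion also survives weak limits.

By density, it holds for the normalized restrictions of the vacuum wave function to $X>\sqrt s/2$ and $X<-\sqrt s/2$. The vacuum distribution of $X$ is Gaussian with variance $1/4$, and so
\begin{equation}
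\big\|\hat K-\ket0\bra0\big\|\ge|\braket{\phi}{0}\braket{0}{\psi}|
=\mathrm{Prob}(X>\sqrt s/2)=\tfrac12\mathrm{erfc}\sqrt{s/2}.
\end{equation}

\section{Analytical Solution for the Optimal Loss Schedule}
\label{AppB}

The anticommutation relations give $\hat H_d^2=J_2^2(\hat N+\sum_j\hat c_j^\dagger\hat c_j)$, where $\hat N=\sum_j\hat b_j^\dagger\hat b_j$. Let $\ket e$ be a state with all spins down and $N=n\ge1$. Put $\omega=J_2\sqrt n$ and $\ket o=\hat H_d\ket e/\omega$. The unit vector $\ket o$ lies on the lossy sublattice, and $\hat H_d\ket o=\omega\ket e$. The state $y\ket e-ix\ket o$ therefore evolves according to
\begin{equation}
\dot y=-\omega x,\qquad\dot x=\omega y-2\gamma x .
\label{eq:xy}
\end{equation}
Eliminating $x$ gives Eq.~(\ref{eq:ode}). For $\gamma\ge0$, the norm $x^2+y^2$ does not increase.

In this appendix $s=J_2^2t^2/4$, and a prime denotes $d/ds$. Define
\begin{equation}
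w(s)=\frac{s^{d-1}e^{-s}}{(d-1)!},\qquad m(s)=\int_0^sw\,dv=m_d(s),\qquad
\ell_\lambda(s)={}_1F_1(-\lambda;d;s).
\end{equation}
Kummer's equation reads $(sw\ell_\lambda')'=-\lambda w\ell_\lambda$. Consider the running average
\begin{equation}
f_\lambda(s)=\frac1{m(s)}\int_0^sw\ell_\lambda\,dv=1-\frac{\lambda s}{d+1}+O(s^2).
\label{eq:f}
\end{equation}
Differentiating and integrating by parts gives
\begin{equation}
\frac{m^2}{w}f_\lambda'=m\ell_\lambda-\int_0^sw\ell_\lambda\,dv=\int_0^sm\ell_\lambda'\,dv .
\label{eq:fprime}
\end{equation}
Integrating Kummer's equation gives $sw\ell_\lambda'=-\lambda mf_\lambda$. Hence
\begin{equation}
\left(\frac{m^2}{w}f_\lambda'\right)'+\lambda\frac{m^2}{sw}f_\lambda=0,
\qquad\text{that is,}\qquad
\frac d{dt}(R\dot f_\lambda)+J_2^2\lambda Rf_\lambda=0,\quad R(t)=\frac{m^2}{tw}.
\end{equation}
This is Eq.~(\ref{eq:ode}) with $n=\lambda$ and with the $\lambda$-independent rate
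\begin{equation}
\gamma_*(t)=\frac{\dot R}{2R}=\frac1t\left[\frac{2sw}{m}+s-d+\frac12\right].
\label{eq:rampd}
\end{equation}
Since $sw=\int_0^s(d-v)w\,dv\ge(d-s)m$, we have $t\gamma_*\ge sw/m+1/2>0$. For $d=1$, $w=e^{-s}$ and $m=1-e^{-s}$, and Eq.~(\ref{eq:rampd}) becomes Eq.~(\ref{eq:ramp}). The identity $[e^{-s}(L_{n-1}-L_n)]'=e^{-s}L_n$ then turns Eq.~(\ref{eq:f}) into Eq.~(\ref{eq:sol}).

Because $\gamma_*$ diverges at $t=0$, we define the evolution by starting at $t_0>0$ and letting $t_0\to0$. The solution $(y,x)=(f_n,-\dot f_n/\omega)$ tends to $(1,0)$ as $t\to0$. By contractivity, it is the limit of the evolution started from $(1,0)$.

For the initial value $(0,1)$, Eq.~(\ref{eq:xy}) gives $d(Rx)/dt=\omega Ry$. As $R$ is increasing, at any $t_1>t_0$ we have
\begin{equation}
|y(t_1)|\le\omega t_1,\qquad|x(t_1)|\le R(t_0)/R(t_1)+\omega t_1 .
\end{equation}
Now $R\propto t^{2d+1}$ near zero. Letting first $t_0\to0$ and then $t_1\to0$, contractivity shows that this solution vanishes at every positive time. All blocks are contractions, so the propagator converges strongly, and $\hat K=f_{\hat N}(s)$.

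The eigenvalue $n$ of $\hat N$ has multiplicity $g_n=\binom{n+d-1}{n}$. The functions $\sqrt{g_n}\,\ell_n=L_n^{(d-1)}/\sqrt{g_n}$ form an orthonormal basis of $L^2([0,\infty),w\,dv)$. Parseval's identity for the indicator function of $[0,s]$ reads
\begin{equation}
m=\sum_{n=0}^\infty g_n\left(\int_0^sw\ell_n\,dv\right)^2=m^2\sum_{n=0}^\infty g_nf_n^2=m^2\Tr\hat K\hat K^\dagger .
\end{equation}
Since $f_0=1$, we obtain $F_\infty=m_d(s)$. Together with Appendix~\ref{AppA}, this proves Eqs.~(\ref{eq:main}), (\ref{eq:sum}) and (\ref{eq:maind}).

From now on $d=1$. Suppose that a loss schedule is optimal at all times. The uniqueness in Appendix~\ref{AppA} and $y_0=1$ force $y_1=s/(e^s-1)$. This function has a nonzero time derivative for $t>0$, so Eq.~(\ref{eq:ode}) determines $\gamma=\gamma_*$.

For an arbitrary input, the accepted weight in the zero mode is $p_0$. The remaining accepted weight is
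\begin{equation}
\sum_{n\ge1}f_n^2\bra{\tilde n,\downarrow}\hat\rho\ket{\tilde n,\downarrow}\le\frac{\|\hat\rho\|}{e^s-1},
\end{equation}
which proves Eq.~(\ref{eq:state}).

Without the final measurement, $f_n^2$ is replaced by $f_n^2+x_n^2$, where $x_n^2=sf_n'^2/n$. The polynomials $\ell_n'/\sqrt n=-L_{n-1}^{(1)}/\sqrt n$ form an orthonormal basis for the weight $ve^{-v}$. Equation~(\ref{eq:fprime}) and Parseval's identity give
\begin{equation}
\sum_{n\ge1}x_n^2=\frac{se^{-2s}}{m^4}\int_0^s\frac{2(\cosh v-1)}{v}\,dv
\le\frac{3e^{-2s}(\sinh s-s)}{m^4}\le\frac{3}{2(e^s-1)} .
\end{equation}
The first inequality follows term by term from the power series. The second is equivalent to $e^sm^3-2(\sinh s-s)\ge0$, whose left side vanishes at $s=0$ and has derivative $2m^2$. This proves the factor $5/2$.

\section{The Worst-case Error}
\label{AppC}

We set $J_2=1$ throughout this appendix. For constant loss,
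\begin{equation}
y_n(T)=e^{-\gamma T}\left[\cos\Omega_nT+\gamma\frac{\sin\Omega_nT}{\Omega_n}\right],\qquad\Omega_n=\sqrt{n-\gamma^2}.
\end{equation}
Since $\Omega_n\to\infty$ and $\Omega_{n+1}-\Omega_n\to0$, we have $\limsup_n|y_n|=e^{-\gamma T}$. Hence $F_\infty=0$, and $\epsilon\ge e^{-2T}$ if $\gamma\le1$. If $\gamma>1$, then $y_1\ge e^{-(\gamma-\sqrt{\gamma^2-1})T}\ge e^{-T}$. This proves Eq.~(\ref{eq:const}).

Next we solve the schedule $\gamma_{\rm b}$. Differentiating Eq.~(\ref{eq:u}) gives
\begin{equation}
\dot u=\frac t4e^{-s/2}+\frac{\sqrt\pi}{2}(1+s)e^{s/2}\,\mathrm{erf}\sqrt s\ge0,\qquad
\ddot u=\nu^2u,\qquad\nu^2=\frac34+\frac{t^2}{16},
\end{equation}
with $u(0)=1$ and $\dot u(0)=0$. The quantity $\dot u^2-\nu^2u^2$ starts negative and decreases, so $0\le\gamma_{\rm b}\le\nu$. The inequality $\sqrt{\pi s}\,\mathrm{erfc}\sqrt s\le e^{-s}$ implies
\begin{equation}
u\ge\sqrt{\pi s}\,e^{s/2}.
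\label{eq:ubound}
\end{equation}
The substitution $y_n=\chi_n/u$ turns Eq.~(\ref{eq:ode}) into $\ddot\chi_n=(\nu^2-n)\chi_n$, with $\chi_n(0)=1$ and $\dot\chi_n(0)=0$. For $n\ge1$, the solution is a decaying Hermite function,
\begin{equation}
\chi_n(t)=e^{-t^2/8}\,\frac{H_{2n-2}(t/2)}{H_{2n-2}(0)} .
\end{equation}
The function $E_n=\dot\chi_n^2+(n-\nu^2)\chi_n^2$ satisfies $\dot E_n=-t\chi_n^2/8\le0$ and tends to zero at infinity. Thus
\begin{equation}
0\le E_n\le n-\tfrac34 .
\label{eq:energy}
\end{equation}

If $n-3/4\ge t^2/8$, Eq.~(\ref{eq:energy}) gives $\chi_n^2\le2$. For the other $n$, we use Indritz's inequality $e^{-x^2}H_k(x)^2\le2^kk!$ \cite{Indritz}. We also use $4^k/\binom{2k}{k}\le\sqrt{4k+1}$, which follows by induction. With $|H_{2k}(0)|=(2k)!/k!$, these give $\chi_n^2\le\sqrt{4n-3}\le\sqrt{2s}$. Combining the two cases with Eq.~(\ref{eq:ubound}) proves Eq.~(\ref{eq:smooth}).

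To obtain the sharp order, we first show that for all $t\ge0$ and $n\ge1$,
\begin{equation}
\dot\chi_n^2\le n,\qquad|n-\nu^2|\,\chi_n^2\le n .
\label{eq:two}
\end{equation}
Where $\nu^2\le n$, this follows from Eq.~(\ref{eq:energy}). Beyond the turning point, $\chi_n\dot\chi_n$ increases to zero and is therefore nonpositive. Then $d\dot\chi_n^2/dt=2(\nu^2-n)\chi_n\dot\chi_n\le0$, so $\dot\chi_n^2\le n$ persists. Finally, $E_n\ge0$ gives $(\nu^2-n)\chi_n^2\le\dot\chi_n^2$.

Now switch the loss off at time $t$ and wait for a time $\theta=\nu^{-1}\mathrm{arccot}(\gamma_{\rm b}/\nu)\le\pi/(2\nu)$. Here $\nu$ and $\gamma_{\rm b}$ are evaluated at $t$. With $\omega=\sqrt n$,
\begin{equation}
u(t)\,y_n(t+\theta)=\frac{h(\omega)\chi_n(t)+\dot\chi_n(t)\sin\omega\theta}{\omega},\qquad
h(\omega)=\omega\cos\omega\theta-\gamma_{\rm b}\sin\omega\theta .
\end{equation}
Our choice of $\theta$ gives
\begin{equation}
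h(\omega)=(\omega-\nu)\cos\omega\theta+\sqrt{\nu^2+\gamma_{\rm b}^2}\,\sin[(\nu-\omega)\theta],
\qquad|h(\omega)|\le\left(1+\frac\pi{\sqrt2}\right)|\omega-\nu| .
\end{equation}
Equation~(\ref{eq:two}) implies $|\omega-\nu||\chi_n|\le\omega$ and $|\dot\chi_n|\le\omega$. Hence, uniformly in $n\ge1$,
\begin{equation}
|y_n(t+\theta)|\le\frac{2+\pi/\sqrt2}{u(t)} .
\end{equation}
The total duration $T=t+\theta$ satisfies $0\le(T^2-t^2)/4\le\pi+\pi^2/12$. It depends continuously on $t$ and takes every sufficiently large value. Equation~(\ref{eq:ubound}) therefore gives $\epsilon\le Ce^{-s}/s$ with $s=T^2/4$. Together with Eq.~(\ref{eq:lower}), this proves Eq.~(\ref{eq:tau}).

For the isotropic chain, let $0<J_1<1$. The projector $\hat\Pi$ on its zero mode has $|\bra l\hat\Pi\ket0|=(1-J_1^2)J_1^l$. Expand the evolution in the intercell hopping, which has norm one. The intracell coupling and any nonnegative loss generate contractions that preserve the cell index. Reaching cell $l$ from cell $0$ needs at least $l$ hops, so
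\begin{equation}
|\bra l\hat K\ket0|\le\sum_{k\ge l}\frac{T^k}{k!}\le\left(\frac{eT}{l}\right)^le^T .
\end{equation}
For $l=\lceil e^3T/J_1\rceil$, the right side is at most $J_1^le^{-l}$. Thus $\|\hat K-\hat\Pi\|\ge J_1^l(1-J_1^2-e^{-l})$, which rules out faster-than-exponential convergence.

\section{Stability against Bond Disorder}
\label{AppD}

The hopping between the sublattices is $\hat A=\bra\uparrow\hat H\ket\downarrow=J_1+J_2\hat a$. Disorder changes it to $\hat A_\delta=J_1(1+\hat\Delta_1)+J_2(1+\hat\Delta_2)\hat a$, where $\hat\Delta_{1,2}$ are real, diagonal in the Fock basis, and of norm at most $\delta$. The equation $\hat A_\delta\psi=0$ is a first-order recursion with $|\psi_{n+1}|=O(n^{-1/2})|\psi_n|$. It has exactly one solution up to a scalar, and this solution decays faster than any exponential.

For every $\psi$ in the domain of $\hat a$,
\begin{equation}
\|(\hat A_\delta-\hat A)\psi\|\le\delta\big(|J_1|\|\psi\|+J_2\|\hat a\psi\|\big)
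\le\delta\big(\|\hat A\psi\|+2|J_1|\|\psi\|\big).
\end{equation}
Since $\delta<1$, the operator $\hat A_\delta^\dagger\hat A_\delta$ has the same form domain as $\hat a^\dagger\hat a$ and has a discrete spectrum $J_2^2\lambda_n$, with $\lambda_0=0$. The min-max principle gives $|\sqrt{\lambda_n}-\sqrt n|\le\delta(\sqrt n+2|\alpha|)$. Consequently $|\lambda_n-n|\le\eta n$ for $n\ge1$. The reduction to Eq.~(\ref{eq:xy}) applies to each eigenvector, so $\sqrt\epsilon=\sup_{n\ge1}|f_{\lambda_n}(s)|$.

It remains to bound $f_\lambda$ at noninteger $\lambda>0$. The Laplace transform of ${}_1F_1(-\lambda;1;v)$ is $z^{-1}(1-1/z)^\lambda$. Equation~(\ref{eq:f}) then gives, for any $c>0$,
\begin{equation}
(1-e^{-s})f_\lambda(s)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}
\left(\frac z{z+1}\right)^{\lambda}\frac{e^{sz}\,dz}{z(z+1)} .
\end{equation}
The integrand is analytic off $[-1,0]$ and decays as $|z|^{-2}$ in vertical strips. We move the contour to $\mathrm{Re}\,z=-1/2$, wrapping the part $[-1/2,0]$ of the cut. The singularity at $z=0$ is integrable because $\lambda>0$.

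On the vertical line, $|z/(z+1)|=1$ and $|z(z+1)|=(\mathrm{Im}\,z)^2+1/4$. Its contribution is therefore at most $e^{-s/2}$ in modulus. With $z=-r/(1+r)$, the cut contributes
\begin{equation}
I_\lambda=\frac{\sin\pi\lambda}{\pi}\int_0^1r^{\lambda-1}e^{-sr/(1+r)}\,dr .
\end{equation}
For $\lambda=\lambda_n$, we have $|\sin\pi\lambda|\le\pi\eta n$ and $\lambda\ge n(1-\eta)$. Substituting $v=r^n$ and using $r/(1+r)\ge v/2$, we find
\begin{equation}
|I_{\lambda_n}|\le\eta\int_0^1v^{-\eta}e^{-sv/2}\,dv\le\eta\,\Gamma(1-\eta)\left(\frac2s\right)^{1-\eta}
\end{equation}
for every $n\ge1$. This proves Eq.~(\ref{eq:disorder}).

\end{document}
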